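\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{setup}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dto}{\dashrightarrow}

\begin{document}

\title[Dynamical Mordell--Lang for meromorphic maps]{The dynamical
Mordell--Lang problem for meromorphic maps of compact K\"ahler manifolds}
\author{Claude}
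\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical Mordell--Lang problem for meromorphic self-maps of compact
K\"ahler manifolds, posed in \cite{X2}, is shown to be equivalent to the
conjecture for polynomial maps of affine space. For Zariski dense orbits in
algebraic dimension at most one, we solve it affirmatively.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are complex analytic. Xie \cite[Question 9.3]{X2}
asked whether the {\it dynamical Mordell--Lang conjecture} holds for
meromorphic self-maps of compact K\"ahler manifolds. Our first result says that
this question has the same answer as the original, algebraic conjecture.

\begin{theorem}\label{ThA}
The following two statements are equivalent.
\begin{itemize}
\item[(1)]
For every $N$, every polynomial map $F : \C^N \to \C^N$, every $z \in \C^N$ and
every algebraic subset $H \subseteq \C^N$, the set
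$\{n \ge 0 \mid F^n(z) \in H\}$ is a finite union of arithmetic progressions.
\item[(2)]
For every variety $X$ in Fujiki's class $\SC$, every meromorphic map
$f : X \dto X$, every $x \in X$ whose orbit is defined, and every analytic
subset $V \subseteq X$, the set $\{n \ge 0 \mid f^n(x) \in V\}$ is a finite
union of arithmetic progressions.
\end{itemize}
\end{theorem}

Here a {\it variety} is a reduced and irreducible compact complex space. It is
in {\it class} $\SC$ if it is bimeromorphic to a compact K\"ahler manifold.
The {\it orbit} $x_0 = x$, $x_{n+1} = f(x_n)$ is {\it defined} if $f$ is
holomorphic at every $x_n$. A single integer counts as an arithmetic
progression. The sets in Theorem \ref{ThA} are called {\it return sets}.
An orbit is {\it generic} if its return set to every proper analytic subset is
finite. The {\it algebraic dimension} $a(X)$ is the transcendence degree of
the field $\C(X)$ of meromorphic functions.

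The next result is the geometric half of Theorem \ref{ThA}. It does not assume
statement (1).

\begin{theorem}\label{ThB}
Let $X$ be a variety in class $\SC$, let $f : X \dto X$ be a meromorphic map,
and let $x$ be a point whose orbit $(x_n)$ is defined and Zariski dense.
\begin{itemize}
\item[(1)]
Let $V \ne X$ be a subvariety of positive dimension such that the points
$x_n \in V$ are Zariski dense in $V$. Then some nonzero $\varphi \in \C(X)$ is
holomorphic at the general point of $V$ and vanishes on $V$.
\item[(2)]
If $a(X) \le 1$, then the orbit of $x$ is generic.
\end{itemize}
\end{theorem}

The algebraic conjecture was formulated by Ghioca and Tucker \cite{GT}. Known
cases include polynomial maps of $\C^2$ over $\overline{\Q}$ \cite{X1}, and
\'etale endomorphisms of quasi-projective varieties, by a theorem of Bell,
Ghioca and Tucker \cite{BGT1}. The latter generalizes the Skolem--Mahler--Lech
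theorem on the zeros of linear recurrences. Its proof is $p$-adic and does not
apply to non-algebraic manifolds.

\begin{remark}
$ $
\begin{itemize}
\item[(1)]
In both theorems $\dim X$ is arbitrary, and $f$ may have points of
indeterminacy, ramification and any topological degree.
\item[(2)]
We do not prove statement (1) of Theorem \ref{ThA}. Since Xie's question
contains it, an affirmative answer in full would include the algebraic
conjecture. What we prove is that nothing more is needed.
\item[(3)]
If all subvarieties of $X$ have algebraic dimension at most one, then all
return sets of all meromorphic self-maps of $X$ are finite unions of
arithmetic progressions. This follows from Theorem \ref{ThB} (2) and the
induction in \ref{pfA}.
\item[(4)]
We use the recent theorems on minimal models and abundance for K\"ahler spaces
in \cite{Ou}, \cite{HX}, \cite{OA1}, \cite{OA2} and \cite{OA3}, which we cite
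as preprints. Everything needed from them is stated in Theorem \ref{input}.
\end{itemize}
\end{remark}

\noindent
{\bf The difficulties.}
One would like to push the orbit down to the algebraic reduction of $X$. There
are two problems. The first is that $X$ can have a Zariski dense collection of
subvarieties which meromorphic functions do not detect. We show that all such
subvarieties, apart from those in a fixed proper analytic subset, are detected
by a product of a torus and some very special symplectic varieties (Claim
\ref{structure}). On a symplectic factor, the two nef eigenclasses of an
automorphism are Galois conjugate to the symplectic form and its complex
conjugate. This forces the iterates of a subvariety to have constant volume
(Lemma \ref{block}). The second problem is that the image of the orbit need
not be an orbit, because it may hit points of indeterminacy infinitely often.
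We replace it by an orbit of a polynomial map in many more variables (Lemma
\ref{poly}).

For general maps, the known result is that return sets are finite unions of
progressions up to a set of Banach density zero; this holds on any Noetherian
space \cite{BGT2}. We have found no earlier work removing the exceptional set
for meromorphic maps of non-algebraic manifolds of arbitrary dimension.
The approach to non-algebraic manifolds through tori and simple manifolds is
due to Fujiki \cite{F2} and Campana; see \cite{COP} and \cite{C3}. The three
cases in Lemma \ref{dich} and the eigenvalues in Lemma \ref{block} are familiar
from smooth K3 surfaces and hyperk\"ahler manifolds \cite{Mc}, \cite{Og},
\cite{COP}. Lemmas \ref{proj} and \ref{prod} are geometric forms of ideas from
the model theory of compact complex spaces, namely binding groups and trivial
types; compare \cite{PS}.

\section{Proof of Theorems \ref{ThA} and \ref{ThB}}

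\begin{setup}\label{conv}
{\bf Conventions.}
All varieties are in class $\SC$. Unless we say otherwise, the words open,
closed and dense refer to the analytic Zariski topology, which is Noetherian.
A {\it cover} is a dominant, generically finite meromorphic map of varieties.
A finite cover of normal varieties is {\it quasi-\'etale} if it is \'etale in
codimension one, or equivalently over the smooth locus. Holomorphic forms on a
variety are those on a resolution. We use functorial resolutions, to which
automorphisms lift.

If $\pi : X \dto Y$ is holomorphic at the general point of a subvariety $V$,
then $\pi(V)$ denotes the closure of the image, and $V$ {\it dominates} $Y$
when $\pi(V) = Y$. The {\it algebraic reduction} $\rho_X : X \dto A_X$ is a
dominant map to a projective variety with $\C(A_X) = \C(X)$. Every meromorphic
map from $X$ to a projective variety factors through it. A cover $X' \dto X$
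induces a cover $A_{X'} \dto A_X$; see \cite[\S 3]{Ue}.

The cycle space of a K\"ahler variety has countably many irreducible
components. They are compact and in class $\SC$, and cycles of bounded volume
lie in finitely many of them \cite{F1}. If a subvariety of $Y \times X$
dominates $Y$, its general fibres define a meromorphic map from $Y$ to the
cycle space of $X$.
\end{setup}

\begin{lemma}\label{dense}
Let $(x_n)$ be a defined and dense orbit of $f : X \dto X$, with $\dim X > 0$.
Then $f$ is dominant, the $x_n$ are distinct, and the following hold.
\begin{itemize}
\item[(1)]
For all $r \ge 1$ and $i \ge 0$, the sequence $(x_{rn+i})_{n \ge 0}$ is dense.
\item[(2)]
For every dense open $X^\circ \subseteq X$ there is an $M$ such that, among any
$M$ consecutive terms of the orbit, at least one is in $X^\circ$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two assertions are clear. For (1), one of the $r$ residue classes is
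dense, and a dominant map carries dense subsets of its domain to dense subsets.

For (2), put $B = X \setminus X^\circ$ and let $B_m$ be the closure of
$\{x_n \mid x_n, \dots, x_{n+m} \in B\}$. The $B_m$ decrease to a stable value
$B_\infty$. If (2) fails, then $B_\infty$ contains some $x_n$. For each $m$,
the map $f^m$ sends a dense subset of $B_\infty$ into $B$, and it is
holomorphic at $x_n$. So $x_{n+m} \in B$ for all $m$, contradicting (1).
\end{proof}

\begin{setup}\label{tame}
{\bf Tame maps.}
Call a dominant map $\pi : X \dto Y$ {\it tame} if there is a dense open
$X^\circ \subseteq X$, on which $\pi$ and $\rho_X$ are holomorphic, such that
no proper subvariety meeting $X^\circ$ dominates both $Y$ and $A_X$. One may
always shrink $X^\circ$. For dominant maps $\pi : X \dto Y$ and
$\pi' : Y \dto Y'$ we have:
\begin{itemize}
\item[(i)] if $\pi$ is a cover, then $\pi$ is tame;
\item[(ii)] if $\pi' \pi$ is tame, then $\pi$ is tame;
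\item[(iii)] if $\pi$ and $\pi'$ are tame, then $\pi' \pi$ is tame.
\end{itemize}
The first two are immediate. For (iii), take $X^\circ$ small enough and let $V$
meet $X^\circ$ and dominate $Y'$ and $A_X$. Then $\pi(V)$ meets $Y^\circ$ and
dominates $Y'$ and $A_Y$. So $\pi(V) = Y$, and hence $V = X$. In particular,
tameness does not depend on the bimeromorphic models.
\end{setup}

\begin{lemma}\label{proj}
Let $\pi : X \to Y$ be a surjective holomorphic map of compact K\"ahler
manifolds with connected fibres. If some line bundle $L$ on $X$ is ample on a
smooth fibre, then $\pi$ is tame.
\end{lemma}

\begin{proof}
Replace $L$ by a power. Then over a dense open $Y^\circ$ the map $\pi$ is
smooth, $L$ is very ample on the fibres $X_y$, and $\pi_*L$ is a vector bundle
with fibres $H^0(X_y, L)$, say of rank $r$. Let $\Phi \to Y^\circ$ be its frame
bundle. After a modification of $Y$ outside $Y^\circ$, the sheaf $\pi_*L$
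becomes locally free modulo torsion. So $\Phi$ is a dense open subset of a
compact projective bundle $\overline{\Phi}$. A frame $z \in \Phi$ over $y$
gives an embedding $e_z : X_y \to \PP^{r-1}$. Let
$b : \overline{\Phi} \dto B$ be the algebraic reduction.

For a subvariety $V \subseteq X$ dominating $Y$, the space $V \times_Y \Phi$ is
irreducible and dominates $\overline{\Phi}$. The map
$$\alpha(v, z) = (e_z(v), \, b(z)) \in \PP^{r-1} \times B$$
is meromorphic on its closure. Let $V^\flat$ be the image, a projective
variety. Now $z \mapsto [e_z(V_y)]$ is a meromorphic map from
$\overline{\Phi}$ to a Chow variety of $\PP^{r-1}$, so it factors through $b$.
Hence for general $z$ the fibre of $V^\flat \to B$ over $b(z)$ is exactly
$e_z(V_y)$, and
\begin{equation}\label{flat}
\dim V^\flat = \dim B + \dim V - \dim Y .
\end{equation}

For general $v \in X$, let $O_v \subseteq X^\flat$ be the closure of the set of
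points $\alpha(v, z)$, where $z$ runs over those frames above $\pi(v)$ at which
$b$ is holomorphic. The $O_v$ are the general fibres over $X$ of the closure of
$\{(v, \alpha(v,z))\}$ in $X \times X^\flat$. So they define a dominant map
$\psi : X \dto C$ to a subvariety of a Chow variety of $X^\flat$, and the
cycles in $C$ cover $X^\flat$. Since $C$ is projective,
$\psi = \psi' \rho_X$ for a rational map $\psi'$. Choose $X^\circ$ so that at
each $v \in X^\circ$ the map $\rho_X$ is holomorphic, $\psi'$ is regular at
$\rho_X(v)$, and the cycle $\psi(v)$ has support $O_v$.

Let $V$ meet $X^\circ$ and dominate $Y$ and $A_X$. Then $V$ dominates $C$, and
$O_v \subseteq V^\flat$ for $v \in V \cap X^\circ$. Being supported in
$V^\flat$ is a closed condition on cycles. Thus $V^\flat = X^\flat$, and
$V = X$ by \eqref{flat}.
\end{proof}

\begin{lemma}\label{mrc}
$ $
\begin{itemize}
\item[(1)]
The maximal rationally connected fibration $\pi : X \dto Z$ is tame.
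\item[(2)]
If the map from $S$ to a point is tame, then so is the projection
$Y \times S \to Y$, for every variety $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) See \cite{C2} for the existence of $\pi$. We may assume that $\pi$ is a
holomorphic map of K\"ahler manifolds, of relative dimension $e$. We recall
from \cite{CH} why Lemma \ref{proj} applies. The general fibre has no nonzero
holomorphic $1$-forms or $2$-forms, so $H^{2,0}(X) = \pi^*H^{2,0}(Z)$. A
rational class close to a K\"ahler class therefore has the form
$u = \omega + \pi^*\beta$, with $\omega$ K\"ahler and $\beta$ of type
$(2,0) + (0,2)$. The number $c = \pi_*(u^e) = \pi_*(\omega^e)$ is rational and
positive, and $\pi_*(u^{e+1}) = \pi_*(\omega^{e+1}) + (e+1)c\beta$. So
$$u - \frac{1}{(e+1)c} \, \pi^*\pi_*(u^{e+1})$$
is a rational $(1,1)$-class which is K\"ahler on the smooth fibres.

(2) Suppose that $V$ meets $Y \times S^\circ$ and dominates $Y \times A_S$.
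For general $y$, some component of the fibre $V_y$ meets $S^\circ$ and
dominates $A_S$, so $V_y = S$. Thus $Y \times S \dto Y \times A_S$ is tame.
The map $Y \times A_S \to Y$ is tame by Lemma \ref{proj}.
\end{proof}

\begin{setup}\label{symp}
{\bf Symplectic varieties.}
A {\it primitive symplectic variety} is a normal K\"ahler variety $S$, of
dimension $2m > 0$, such that $H^1(S, \SO_S) = 0$ and the holomorphic $2$-forms
on $S_{\reg}$ are the multiples of a symplectic form $\sigma$ which extends to
a resolution. It is {\it irreducible symplectic} if, on the smooth locus of
every quasi-\'etale cover, $\sigma$ generates the algebra of holomorphic forms.

We use the following facts from \cite[\S\S 2, 3, 5]{BL}. The singularities of
$S$ are rational. The group $H^2(S, \Q)$ carries a pure Hodge structure and
injects into the cohomology of a resolution. K\"ahler classes form an open
convex cone in $H^{1,1}(S, \R)$, whose closure is the {\it nef} cone. The
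Beauville--Bogomolov--Fujiki form $q$ on $H^2(S, \Q)$ is invariant under
$\Aut(S)$. It is positive definite on the real plane spanned by
$\operatorname{Re} \sigma$ and $\operatorname{Im} \sigma$, and $q(\sigma) = 0$.
The orthogonal complement of this plane is $H^{1,1}(S, \R)$, where $q$ is
Lorentzian and is positive on K\"ahler classes. Finally, there is a constant
$c_S > 0$ such that for $z \in H^2(S, \C)$
\begin{equation}\label{fujiki}
\int_S z^{2m} = c_S \, q(z)^m, \hskip 2pc
z^{m+1} = 0 \ \text{ if } \ q(z) = 0 .
\end{equation}
In particular a nef class $\alpha$ with $q(\alpha) > 0$ is big, by \cite{DP}.

Let $\Theta = \Theta(S)$ be the smallest subspace of $H^2(S, \Q)$ whose
complexification contains $\sigma$, and put
$\Theta^{1,1} = \Theta_{\R} \cap H^{1,1}(S, \R)$. Then $\Theta_{\R}$ is the
orthogonal sum of $\Theta^{1,1}$ and the plane above. By minimality,
\begin{itemize}
\item[$(*)$] a rational linear map which kills $\sigma$ kills $\Theta$.
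\end{itemize}
For example, every class in $\Theta$ has degree zero on every curve.
\end{setup}

These are the classification results that we need.

\begin{theorem}\label{input}
$ $
\begin{itemize}
\item[(1)]
A non-uniruled compact K\"ahler manifold $Z$ has Kodaira dimension
$\kappa(Z) \ge 0$. If $\kappa(Z) = 0$, then $Z$ is bimeromorphic to a K\"ahler
variety with terminal singularities and torsion canonical sheaf.
\item[(2)]
A K\"ahler variety with canonical singularities and torsion canonical sheaf has
arbitrarily small locally trivial deformations which are projective. It also
has a quasi-\'etale cover $T \times Y_1 \times \cdots \times Y_s$, where $T$ is
a complex torus and each $Y_j$ is irreducible symplectic or irreducible
Calabi--Yau of dimension at least three. Quasi-\'etale covers of the latter
have no nonzero holomorphic $1$-forms or $2$-forms.
\item[(3)]
Let $\alpha$ be a nef and big class on a primitive symplectic variety $S$. Then
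$\alpha$ is the pullback of a K\"ahler class under a bimeromorphic morphism
onto a normal K\"ahler variety. If $\alpha$ is positive on all curves, then
$\alpha$ is K\"ahler.
\item[(4)]
The pullback of a rational nef class on $S$ to a suitable resolution is the
class of a semiample $\Q$-line bundle.
\end{itemize}
\end{theorem}

In (1), $K_Z$ is pseudo-effective by \cite{Ou}, and the rest is
\cite[Theorem 2.13, Proposition 3.8]{OA2}, whose subadditivity hypothesis is
proved in \cite{OA1}; see also \cite{HL}. Part (2) is
\cite[Theorems A and B]{BGL}. Part (3) is \cite[Theorems 1.4 and 1.7]{HX} for
trivial canonical class. Part (4) is \cite[Theorem 1.2]{OA3}, which says that
the positive part of $K + M$ is numerically semiample on a modification when
$K$ is pseudo-effective and $M$ is a nef $\Q$-line bundle. Indeed, on a
resolution of $S$ the divisor $K$ is effective and exceptional, so that the
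positive part is the pullback of $M$; see \cite[\S 2]{OA3}.

\begin{definition}
A primitive symplectic variety is {\it bare} if $\Theta^{1,1}$ contains a
K\"ahler class. A {\it block} is a bare primitive symplectic variety all of
whose covers are bimeromorphic.
\end{definition}

\begin{lemma}\label{dich}
Let $S$ be a primitive symplectic variety with a K\"ahler class $\omega$.
\begin{itemize}
\item[(1)]
Every $\alpha \in \Theta^{1,1}$ with $q(\alpha) \ge 0$ and
$q(\alpha, \omega) > 0$ is nef.
\item[(2)]
Either the map from $S$ to a point is tame, or $\Theta^{1,1}$ contains a nef
and big class. In the second case $S$ is bimeromorphic to a bare variety, and
is itself bare if it contains no curves.
\item[(3)]
A bare variety contains no curves and no divisors.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t \in \Theta^{1,1}$ and suppose that $q(\omega + st) > 0$ for
$0 \le s \le 1$. Then $\omega + t$ is K\"ahler. Otherwise the first
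non-K\"ahler class on this segment would be nef, big and positive on all
curves, contradicting Theorem \ref{input} (3). Taking for $t$ the positive
multiples of $\alpha$ gives (1).

For (2) we distinguish three cases.

{\it Case 1: $\Theta^{1,1}$ is negative definite.} Write $\omega = \omega' - t$
with $t \in \Theta^{1,1}$ and $\omega'$ orthogonal to $\Theta$. By the first
paragraph $\omega'$ is K\"ahler. The space $\Theta^\perp$ is rational and of
type $(1,1)$, so $S$ has a rational K\"ahler class. Thus $\rho_S$ is
bimeromorphic, and $S$ is tame over a point.

{\it Case 2: $\Theta^{1,1}$ is negative semi-definite and degenerate.} The
radical of $\Theta$ is then a line, spanned by a rational class $\ell$ which is
nef by (1). By \eqref{fujiki}, $\ell^m \ne 0$ and $\ell^{m+1} = 0$. By Theorem
\ref{input} (4), on some resolution $U$ the class $\ell$ comes from an ample
class under a morphism $U \to B$ onto a projective variety of dimension $m$.
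Let $V \subseteq U$ be a subvariety of dimension $m + e$ which dominates $B$
and meets the locus where $U \to S$ is an isomorphism. To prove that $S$ is
tame over a point, it is enough to show that $e = m$.

Choose a rational class $u$ with $q(u) = 0$ and $q(u, \ell) = 1$. For $y$
orthogonal to $\ell$ and $u$, the class $\ell + sy - \frac12 s^2 q(y) u$ is
isotropic for all $s$. Expand its $(m+1)$-st power up to order $s^2$ and
polarize. We get, for all $y, y', y'' \in \ell^\perp$,
\begin{equation}\label{rel}
\ell^m y = 0, \hskip 1.5pc
m \, \ell^{m-1} y y' = q(y, y') \, \ell^m u, \hskip 1.5pc
\ell^{m-1} y y' y'' = 0 ,
\end{equation}
the third relation being a consequence of the first two. Scale $\omega$ so
that $\omega - u \in \ell^\perp$. Then
$D := \int_V \ell^m \omega^e = \int_V \ell^m u^e$ is positive and rational.
Expanding $\omega^e = (u + (\omega - u))^e$ and using \eqref{rel}, we find for
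$y \in \ell^\perp$ that
$$\Psi(y) := \int_V \ell^{m-1} y \, \omega^e - \frac{eD}{m} \, q(y, \omega)
= \int_V \ell^{m-1} y \, u^e - \frac{eD}{m} \, q(y, u) .$$
The second expression shows that $\Psi$ is rational. The first shows, by Hodge
types, that $\Psi(\sigma) = 0$. Since $\ell \in \Theta \subseteq \ell^\perp$,
$(*)$ gives $0 = \Psi(\ell) = D(1 - e/m)$.

{\it Case 3: $q(\alpha) > 0$ for some $\alpha \in \Theta^{1,1}$.} By (1) we may
assume that $\alpha$ is nef and big. Let $S \to S'$ be the morphism of Theorem
\ref{input} (3). It is an isomorphism outside a subset of codimension two in
$S'$. So $\sigma$ extends to a symplectic form on $S'_{\reg}$, and $S'$ is
primitive symplectic. Pullback identifies $\Theta(S')$ with $\Theta(S)$, so
$S'$ is bare. If $S$ has no curves, then $\alpha$ is already K\"ahler.

(3) There are no curves, since they would have degree zero for a K\"ahler
class. Let $E$ be a prime divisor and put $P(z) = \int_E z^{2m-1}$. By
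\eqref{fujiki}, $P$ vanishes to order at least $m - 1$ along the quadric
$q = 0$. So $P = q^{m-1} L$ for a rational linear form $L$. As $\dim E$ is odd,
$P(s\sigma + \bar\sigma) = 0$ for all $s$, while
$q(s\sigma + \bar\sigma) \ne 0$ for $s \ne 0$. Hence $L(\sigma) = 0$, and $P$
vanishes on $\Theta_{\R}$ by $(*)$. But $P$ is positive on K\"ahler classes.
\end{proof}

\begin{lemma}\label{cover}
A bare variety has a finite cover which is a product of a torus and blocks.
\end{lemma}

\begin{proof}
Take the cover of Theorem \ref{input} (2). Its factors contain no curves and no
divisors, and so have algebraic dimension zero. Thus no factor is Calabi--Yau,
because a compact K\"ahler manifold without holomorphic $2$-forms is
projective. Let $R$ be an irreducible symplectic factor, of dimension $2m$.

There is a quasi-\'etale cover $R' \to R$ such that every quasi-\'etale cover
of $R'$ is \'etale. For projective varieties this is
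\cite[Theorem 1.5]{GKP}. The assertion depends only on the topology of the
pair $(R, R_{\reg})$, which is constant in locally trivial deformations
\cite[Proposition 5.1]{AV}. So it holds for $R$ by Theorem \ref{input} (2).

All quasi-\'etale covers of $R$ have $\chi(\SO) = m + 1$, so $R'$ has no
non-trivial finite \'etale cover. As $R'$ has no divisors, each cover of $R'$
is bimeromorphic to a quasi-\'etale one, and therefore has degree one. Since
$a(R') = 0$, the map from $R'$ to a point is not tame. So $R'$ is bare by Lemma
\ref{dich} (2), and is a block.
\end{proof}

\begin{lemma}\label{block}
Let $R$ be a block.
\begin{itemize}
\item[(1)]
Every cover of $R$ by a block is an isomorphism.
\item[(2)]
A very general point of $R$ lies on no proper subvariety of positive dimension.
\item[(3)]
Let $g \in \Aut(R)$ have infinite order and let $V \ne R$ be a subvariety of
positive dimension. Then $\bigcup_n g^n(V)$ is not dense.
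\item[(4)]
If $g, h \in \Aut(R)$ have infinite order, then $g^a = h^b$ for some integers
$a > 0$ and $b \ne 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The cover is bimeromorphic. The fibres of the two projections from its
graph are Moishezon, and they embed in blocks, which have no curves. So both
projections are finite, and they are isomorphisms by normality.

(2) Suppose not. Then some component $C$ of the cycle space covers $R$ and has
an irreducible and reduced general member of dimension $e$, with
$0 < e < \dim R$. Take $e$ maximal, so that no proper subvariety of larger
dimension passes through a very general point. Let $I \subseteq C \times R$ be
the incidence variety. By Campana's theorem \cite{C1}, the general fibres of
$I \to R$ are Moishezon. If they have positive dimension, take a curve in a
fibre through a very general point $(c, r) \in I$. It sweeps out a subvariety
of dimension $e + 1$ through $r$. Hence $e + 1 = \dim R$, whereas $R$ has no
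divisors.

So $I \to R$ is a cover, and it is bimeromorphic. We get a dominant map
$R \dto C$ with $0 < \dim C < \dim R$. Since $a(C) = 0$, there is a nonzero
holomorphic $2$-form on $C$. Its pullback is degenerate, and so is not a
multiple of $\sigma$. This is a contradiction.

(3) The stabilizer in $\Aut(R)$ of a K\"ahler class is finite. Indeed, on a
resolution it fixes a big class, so a subgroup of finite index lies in the
identity component of the automorphism group \cite[Theorem 2.1]{DHZ}. That
component is trivial, since contraction with $\sigma$ embeds vector fields in
$1$-forms. As $R$ is bare, it follows that $g^*$ has infinite order on
$\Theta$.

Write $g^*\sigma = \delta\sigma$. Then $\delta$ is an algebraic integer with
$|\delta| = 1$. By $(*)$, its minimal polynomial annihilates $g^*|\Theta$. So
$g^*|\Theta$ is semisimple, and its eigenvalues are conjugates of $\delta$. By
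Kronecker's theorem one of them, $\lambda$, has modulus greater than one. Thus
$g^*$ is a hyperbolic isometry of the Lorentzian space $\Theta^{1,1}$. The
eigenvalues $\lambda^{\pm 1}$ are positive and simple on $\Theta$. They have
isotropic eigenvectors $\theta_\pm$, which we may take nef by Lemma \ref{dich}
(1). The class $\alpha = \theta_+ + \theta_-$ is nef and big, and hence
K\"ahler by Theorem \ref{input} (3).

Let $\tau$ be a field automorphism of $\C$ with $\tau(\delta) = \lambda$, acting
on the coefficients of $H^*(R, \Q) \otimes \C$. It commutes with $g^*$, with
cup products and with integration over $V$. It sends $\C\sigma$ to
$\C\theta_+$. Since $\bar\delta = \delta^{-1}$, it sends $\C\bar\sigma$ to
$\C\theta_-$. Let $i + j = e := \dim V$ with $i \ne j$. Then
$\int_V \sigma^i \bar\sigma^j = 0$ by Hodge types, and so
$\int_V \theta_+^i \theta_-^j = 0$. Consequently
$$\int_{g^n(V)} \alpha^e
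= \int_V (\lambda^n \theta_+ + \lambda^{-n} \theta_-)^e = \int_V \alpha^e .$$
So the $g^n(V)$ belong to finitely many components of the cycle space. The
cycles in these components sweep out a closed subset of $R$, which is proper
by (2).

(4) We show that the character of a common nef eigenvector has discrete image,
as in \cite{DS} and \cite{Zh}. Commutators fix $\sigma$, so $\Aut(R)$ acts on
$\Theta$ through an abelian group, by $(*)$. Hence the classes $\theta_\pm$
attached to $g$ satisfy
$\gamma^*\theta_\pm = \chi(\gamma)^{\pm 1} \theta_\pm$ for a character
$\chi : \Aut(R) \to \R_{>0}$. All other eigenvalues of $\gamma^*|\Theta$ have
modulus one. A bound on $|\log \chi(\gamma)|$ therefore leaves only finitely
many possible integral characteristic polynomials. So the image of $\chi$ is
cyclic. Its kernel fixes $\alpha$ and is finite. Thus $\Aut(R)$ is virtually
cyclic, which gives (4).
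\end{proof}

We shall use Ueno's theorem \cite[Theorem 10.9]{Ue} in the following form.
Let $V$ be a subvariety of a torus $T$, and let $v + T'$ be the smallest
translate of a subtorus containing $V$. Then there is a subtorus
$B \subseteq T'$ such that $V + B = V$ and $T'/B$ is an abelian variety.

\begin{lemma}\label{prod}
Let $W = T \times R_1 \times \cdots \times R_k$ be a product of a torus and
blocks, with at least two factors of positive dimension. Let $V \ne W$ be a
subvariety which dominates every product obtained by omitting a factor of
positive dimension. Then $T = 0$, $k = 2$, and $V$ is the graph of an
isomorphism.
\end{lemma}

\begin{proof}
We first show, for a block $R$ and any torus $T$, that
\begin{itemize}
\item[$(**)$] no proper subvariety of $T \times R$ dominates both factors.
\end{itemize}
Take a counterexample $E$ with $\dim T$ minimal; clearly $T \ne 0$. By Lemma
\ref{block} (2), $E \to T$ is a cover. Suppose that $B$ is a subtorus other
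than $0$ and $T$, and let $(t, r) \in E$ be very general. The component of
$E \cap ((t + B) \times R)$ through $(t, r)$ dominates $t + B$. By minimality it
does not dominate $R$, so it is $(t + B) \times \{r\}$ by Lemma \ref{block}
(2). Thus $E$ is $B$-invariant, and $E/B$ is a smaller counterexample.

So $T$ has no such subtorus. It is not algebraic, because its cover $E$
dominates $R$. By Ueno's theorem the proper subvarieties of $T$ are points.
Hence $E \to R$ is a cover, and so is bimeromorphic. But $E$ has nonzero
holomorphic $1$-forms and $R$ has none. This proves $(**)$.

Now $V$ dominates each $R_i$. By Lemma \ref{block} (2), $V$ is a cover of the
product of the factors other than $R_i$. Suppose that $T \ne 0$. Through a very
general point of $V$, take the component of the fibre of
$V \to R_2 \times \cdots \times R_k$. It is a subvariety of $T \times R_1$ and
a cover of $T$. By $(**)$ and Lemma \ref{block} (2), it has the form
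$T \times \{r\}$. So $V$ is $T$-invariant. As $V$ dominates
$R_1 \times \cdots \times R_k$, we get $V = W$, which was excluded.

Thus $T = 0$, and all $R_i$ have dimension $\dim W - \dim V$. The product
$Y = R_2 \times \cdots \times R_k$ has no divisors, and $Y_{\reg}$ has no
non-trivial finite \'etale cover. So $V \to Y$ is bimeromorphic, and $V$ is the
graph of a dominant map $u : Y \dto R_1$. The symplectic forms satisfy
$u^*\sigma_1 = \sum_{j \ge 2} c_j \sigma_j$ with $c_j \in \C$. Comparing
generic ranks, we see that exactly one $c_j$ is nonzero, say $c_2$. Then $du$
has the same kernel as $\sigma_2$, so $u$ factors through $R_2$. Therefore $V$
does not dominate $R_1 \times R_2$, and $k = 2$. Finally $u$ is an isomorphism
by Lemma \ref{block} (1).
\end{proof}

\begin{definition}
A {\it standard pair} $(W, g)$ consists of a product
$W = T \times R_1 \times \cdots \times R_k$ of a torus and blocks, and a map
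$g = g_0 \times g_1 \times \cdots \times g_k$, where $g_0$ is a surjective
affine self-map of $T$ and $g_i \in \Aut(R_i)$. We allow $W$ to be a point.
\end{definition}

\begin{lemma}\label{standard}
Every dense orbit $(w_n)$ of a standard pair $(W, g)$ is generic.
\end{lemma}

\begin{proof}
Suppose that a subvariety $V \ne W$ contains $w_n$ for infinitely many $n$.
Then $\dim V > 0$. By Lemma \ref{dense} (1), no return set to a proper closed
subset contains an infinite progression. We use induction on the number of
factors of positive dimension.

If $W$ is a block, we contradict Lemma \ref{block} (3). Let $W = T$, and take
$v$, $T'$ and $B$ as in Ueno's theorem. Suppose that $T' \ne T$. The images of
$w_n - v$ in $T/T'$ satisfy a monic linear recurrence with integer
coefficients. So they lie in a finitely generated abelian group. By the
Skolem--Mahler--Lech theorem they vanish along an infinite progression, which
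is impossible. Suppose that $T' = T$. Then $V$ does not dominate the abelian
variety $T/B$, and so does not dominate the largest abelian quotient of $T$.
On that quotient $g$ induces an \'etale map, and \cite{BGT1} gives the same
contradiction.

If there are at least two factors, then $V$ satisfies the hypothesis of Lemma
\ref{prod}, by induction. So we may assume that $W = R \times R$, that $V$ is
the diagonal, and, by Lemma \ref{block} (4), that $g_1^a = g_2^b$ with $a > 0$.
After dropping some initial terms, $w_0 = (r, r)$ and $w_{aj} \in V$ for some
$j > 0$. Then $g_2^{bj}(r) = g_2^{aj}(r)$. Since $r$ is not periodic, $a = b$.
So $w_{an} \in V$ for all $n$, a contradiction.
\end{proof}

Two more lemmas let us make Theorem \ref{input} (2) equivariant for maps which
need not be invertible. Compare \cite{NZ} for the projective case.

\begin{lemma}\label{lift}
Let $h$ be a dominant meromorphic self-map of a normal variety $Y$. Assume
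either that $Y$ is terminal with torsion canonical sheaf, or that $Y$ has no
divisors. Then every quasi-\'etale cover of $Y$ is dominated by a quasi-\'etale
cover to which $h$ lifts meromorphically.
\end{lemma}

\begin{proof}
There is an open $U \subseteq Y_{\reg}$, with complement of codimension at
least two, which $h$ maps holomorphically into $Y_{\reg}$. This is clear if $Y$
has no divisors. In the terminal case, take a resolution
$\mu : \widetilde{Y} \to Y$ such that the preimage $E$ of the singular locus is
a divisor, and let $U \subseteq Y_{\reg}$ be the set where $\mu^{-1}h$ is
holomorphic. A generating pluricanonical form $\eta$ satisfies
$h^*\eta = c\eta$ with $c \ne 0$. It has no zeros on $U$, while $\mu^*\eta$
vanishes on $E$. So $\mu^{-1}h(U)$ is disjoint from $E$.

Thus $h$ induces an endomorphism of the finitely generated group
$\pi_1(U) = \pi_1(Y_{\reg})$. Let $d$ be the degree of the given cover. The
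intersection of all subgroups of index at most $d$ is normal, has finite index,
and is mapped into itself by every endomorphism. The corresponding cover of
$Y_{\reg}$ extends to a quasi-\'etale cover $Y' \to Y$, and $h$ lifts over $U$.
The closure of the graph of the lift is a component of the preimage in
$Y' \times Y'$ of the graph of $h$. So the lift is meromorphic.
\end{proof}

\begin{lemma}\label{split}
Let $Y'$ be a cover of $T \times Y_1 \times \cdots \times Y_s$, where $T$ is a
torus and each $Y_j$ is primitive symplectic or has no nonzero holomorphic
$1$-forms and $2$-forms. Assume that all holomorphic $1$-forms and $2$-forms on
$Y'$ are pullbacks. Let $Y' \dto Y_j' \to Y_j$ be the Stein factorizations.
Then every dominant meromorphic self-map $h$ of $Y'$ has an iterate which
descends to $Y_j'$ for each symplectic $Y_j$.
\end{lemma}

\begin{proof}
We have $H^{2,0}(Y') = H^{2,0}(T) \oplus \bigoplus_j \C\sigma_j$, the sum being
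over the symplectic factors. The linear automorphism $h^*$ preserves the
subspace $H^{2,0}(T) = \wedge^2 H^{1,0}(Y')$. It also preserves the generic
rank, which for $\eta \in H^{2,0}(T)$ is given by
$$\rank \Big(\eta + \sum c_j \sigma_j\Big)
= \rank \eta + \sum_{c_j \ne 0} \dim Y_j .$$
The least rank in a coset of $H^{2,0}(T)$ fails to be maximal exactly when some
$c_j$ is zero. So $h^*$ permutes the hyperplanes $c_j = 0$. After passing to an
iterate, $h^*\sigma_j = \delta_j \sigma_j + \eta_j$ with $\delta_j \ne 0$ and
$\eta_j \in H^{2,0}(T)$. The rank formula forces $\eta_j = 0$. So $h$ preserves
the kernel of $\sigma_j$, whose general leaves are open in the fibres of
$Y' \dto Y_j'$.
\end{proof}

\begin{setup}\label{pfB}
{\bf Proof of Theorem \ref{ThB}.}
\end{setup}

We may assume that $\dim X > 0$, so that $f$ is dominant. By Lemma \ref{dense}
(1), no iterate of $f$ preserves a non-constant meromorphic function.

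\begin{claim}\label{structure}
There are a cover $p : X' \to X$, a lift $f'$ to $X'$ of an iterate $f^r$, a
standard pair $(W, g)$ and a tame map $\pi : X' \dto W$ with $\pi f' = g \pi$.
\end{claim}

\begin{proof}
We pass to iterates freely. Given an equivariant tame map $X \dto Y$ and an
equivariant cover $Y' \dto Y$, we may replace $Y$ by $Y'$ at the cost of
replacing $X$ by a cover. Indeed, the product map acts on the finite set of
components of $X \times_Y Y'$ dominating $X$. An iterate preserves one of them,
and this component is tame over $Y'$ by \ref{tame}.

The maximal rationally connected fibration $X \dto Z$ is equivariant, and it is
tame by Lemma \ref{mrc} (1). We may assume that $Z$ is a K\"ahler manifold of
positive dimension. It is not uniruled \cite{GHS}. If $\kappa(Z) > 0$, then by
\cite[Theorem A]{NZ} the map induced on the base of the Iitaka fibration has
finite order. This gives a non-constant function preserved by an iterate of
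$f$. So $\kappa(Z) = 0$, and by Theorem \ref{input} (1) we may replace $Z$ by a
terminal model with torsion canonical sheaf.

Let $T \times \prod Y_j \to Z$ be as in Theorem \ref{input} (2). By Lemma
\ref{lift}, it is dominated by an equivariant quasi-\'etale cover $Z' \to Z$.
A subgroup of finite index in a product of groups contains a product of
subgroups of finite index. So $Z'$ is in turn dominated by a product of
quasi-\'etale covers of the factors. Hence $Z'$ has no new $1$-forms or
$2$-forms, and Lemma \ref{split} applies. Also $\Alb(Z') \to T$ is an isogeny,
and our self-map induces a surjective affine self-map of $\Alb(Z')$.

Let $J$ be the set of $j$ for which $Y_j$ is not tame over a point. The
Calabi--Yau factors are Moishezon, so $Y_j$ is symplectic for $j \in J$. The
map
$$Z' \dto \Alb(Z') \times \prod_{j \in J} Y_j'$$
is dominant, and it is equivariant for a product map on the target. It is tame
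by \ref{tame}, because its composite with the cover of
$T \times \prod_{j \in J} Y_j$ is tame by Lemma \ref{mrc} (2).

Fix $j \in J$. By Lemma \ref{dich}, $Y_j'$ is bimeromorphic to a normal finite
cover of a bare variety, and this model has no divisors. By Lemmas \ref{cover}
and \ref{lift}, it has an equivariant normal finite cover $Y_j''$ which is also
a finite cover of a product $T_j \times \prod_i R_i$ of a torus and blocks.
This product has no divisors, and the $(R_i)_{\reg}$ have no non-trivial finite
\'etale covers. So $Y_j'' = T_j' \times \prod_i R_i$ for a torus $T_j'$. By
Lemma \ref{split} and Lemma \ref{block} (1), an iterate of the self-map makes
$Y_j''$ a standard pair. Replacing each $Y_j'$ by $Y_j''$ proves the claim.
\end{proof}

We may assume that $p$ is holomorphic. Write $\rho : X \dto A$ for the
algebraic reduction. Since $A_{X'}$ is a cover of $A$, there is a dense open
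$X^\circ \subseteq X_{\reg}$ with these properties: $\rho$ is holomorphic on
$X^\circ$; the map $p$ is finite \'etale over $X^\circ$; the map $\pi$ is
holomorphic on $p^{-1}(X^\circ)$; and no proper subvariety of $X'$ meeting
$p^{-1}(X^\circ)$ dominates both $W$ and $A$.

Let $V$ be as in (1). The points $x_n \in V$ with $n$ in a suitable residue
class modulo $r$ are still dense in $V$. By Lemma \ref{dense} (1), we may
replace $f$ by $f^r$ and $x$ by a later term. So we assume that $r = 1$ and
$x_0 \in X^\circ$. Put $G = \{n \mid x_n \in X^\circ\}$ and choose
$x_0' \in p^{-1}(x_0)$.

Let $n \in G$. The map $f^n p$ is holomorphic near $x_0'$, with values in an
evenly covered neighbourhood of $x_n$. So its lift $f'^{\,n}$ is holomorphic at
$x_0'$. The point $x_n' = f'^{\,n}(x_0')$ satisfies
$$p(x_n') = x_n, \hskip 2pc \pi(x_n') = g^n(w), \hskip 1pc
\text{where } w = \pi(x_0') .$$
The points $x_n'$ are dense in $X'$. Hence the orbit of $w$ is dense in $W$,
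and it is generic by Lemma \ref{standard}.

By Lemma \ref{dense} (2), there is a $k \ge 0$ such that $x_n \in V$ and
$n + k \in G$ for infinitely many $n$. The map $f^k$ is holomorphic at these
points $x_n$. Put $V_1 = f^k(V)$. Then $\dim V_1 < \dim X$, and some component
$V'$ of $p^{-1}(V_1)$ contains infinitely many of the points $x_n'$. Thus $V'$
meets $p^{-1}(X^\circ)$, and it dominates $V_1$ and $W$. So it does not dominate
$A$, and
\begin{equation}\label{nondom}
\rho(V_1) \ne A .
\end{equation}
Take a nonzero $\varphi_0 \in \C(A)$ which is regular at the general point of
$\rho(V_1)$ and vanishes on $\rho(V_1)$. Then
$\varphi = \varphi_0 \circ \rho \circ f^k$ is the function required in (1).

If the orbit is not generic, then a subvariety $V$ as in (1) exists: take a
component of positive dimension of the closure of an infinite non-dense subset
of the orbit. When $a(X) = 0$, this contradicts \eqref{nondom}. When
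$a(X) = 1$, take $A$ to be a smooth curve. Then $f$ induces a holomorphic map
$h : A \to A$, and $\rho(x_n) = h^n(\rho(x_0))$ for $n \in G$. By
\eqref{nondom}, $\rho(V_1)$ is a point, so two of these values agree. Hence the
$h$-orbit of $\rho(x_0)$ is finite, although the $x_n$ with $n \in G$ are
dense. This proves (2), and Theorem \ref{ThB}.

\medskip
To deduce Theorem \ref{ThA}, we must bound the visits of an orbit to the zeros
of a meromorphic function.

\begin{lemma}\label{poly}
Assume statement $(1)$ of Theorem $\ref{ThA}$. Let $(x_n)$ be a defined and
dense orbit of $f : X \dto X$, and let $0 \ne \varphi \in \C(X)$. Then the set
$$\Sigma = \{n \mid \varphi \text{ is holomorphic at } x_n
\text{ and } \varphi(x_n) = 0\}$$
is finite.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is not constant. Complete it to a system of
generators of $\C(X)$, and write the algebraic reduction as
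$$\rho = [1 : \varphi : \varphi_2 : \cdots : \varphi_N] :
X \dto A \subseteq \PP^N .$$
Let $h : A \dto A$ be the dominant rational map with $h\rho = \rho f$. Let
$U \subseteq A_{\reg}$ be the set where the first two coordinates are nonzero.
Choose a dense open $X^\circ \subseteq X_{\reg}$ on which $\rho$ is a
holomorphic submersion into $U$. We may assume that $x_0 \in X^\circ$. Put
$G = \{n \mid x_n \in X^\circ\}$ and take $M$ as in Lemma \ref{dense} (2).

Let $U_k \subseteq A$ be the open set where the rational map $h^k$ is regular
with value in $U$. Since $\rho$ is a submersion on $X^\circ$, the identity
$h^k\rho = \rho f^k$ gives
\begin{equation}\label{jump}
n, \, n + k \in G \ \Longrightarrow \ \rho(x_n) \in U_k
\ \text{ and } \ h^k(\rho(x_n)) = \rho(x_{n+k}) .
\end{equation}
Put $a_0 = \rho(x_0)$ and $G' = \{n \ge 0 \mid a_0 \in U_n\}$. For $n \in G'$
put $a_n = h^n(a_0)$ and choose a nonzero vector $\hat{a}_n \in \C^{N+1}$ above
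$a_n$. By \eqref{jump}, $G \subseteq G'$ and $a_n = \rho(x_n)$ for $n \in G$.
For $n \in G'$ the function $\varphi \circ f^n$ is holomorphic and nonzero at
$x_0$. So $G' \cap \Sigma = \emptyset$.

We next choose, for $1 \le k \le M$, homogeneous polynomial maps
$F_k : \C^{N+1} \to \C^{N+1}$ of a common positive degree $d$ divisible by $M$,
such that:
\begin{itemize}
\item[(a)] $F_k$ vanishes above $A \setminus U_k$, and represents $h^k$ at each
point of $A$ above which it does not vanish;
\item[(b)] $F_k(\hat{a}_n) \ne 0$ whenever $n \in G'$ and $a_n \in U_k$.
\end{itemize}
For this, represent $h^k$ near a point of $U_k$ by a tuple of forms not
vanishing there. Multiply it by a form which vanishes on $A \setminus U_k$ but
not at that point. Finitely many such tuples have no common zero on $U_k$.
Multiply them by all monomials of the appropriate degrees to reach degree $d$.
Every linear combination of the resulting tuples satisfies (a). A very general
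one satisfies the countably many conditions (b).

Let $t$ be a parameter. Define vectors $v_n \in \C[t]^{N+1}$ by $v_n = 0$ for
$n < 0$, by $v_0 = \hat{a}_0$, and by
\begin{equation}\label{rec}
v_n = \sum_{k=1}^{M} t^k F_k(v_{n-k}) \hskip 2pc (n \ge 1) .
\end{equation}
If $n - k \in G'$ and $F_k(\hat{a}_{n-k}) \ne 0$, then (a) shows that
$n \in G'$ and that $F_k(\hat{a}_{n-k})$ is a multiple of $\hat{a}_n$. So by
induction $v_n = 0$ for $n \notin G'$, and $v_n = c_n(t) \, \hat{a}_n$ with
$c_n \in \C[t]$ for $n \in G'$.

If the $k$-th summand in \eqref{rec} is nonzero, its degree in $t$ is
$k + d \deg c_{n-k}$, which is congruent to $k$ modulo $M$. So the nonzero
summands have distinct degrees and cannot cancel. Each positive $n \in G$ has
$n - k \in G$ for some $1 \le k \le M$. By \eqref{jump}, (b) and induction,
$c_n \ne 0$ for all $n \in G$.

Give $t$ a complex value which is not a root of any $c_n$ with $n \in G$. Then
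$(v_{n-M+1}, \dots, v_n)$ is an orbit of a polynomial self-map of
$\C^{(N+1)M}$. By assumption, its return set $\{n \ge 0 \mid v_n = 0\}$ is a
finite union of progressions. This set contains $\Sigma$ and is disjoint from
$G$. By Lemma \ref{dense} (1), $G$ meets every infinite progression. So
$\Sigma$ is finite.
\end{proof}

\begin{setup}\label{pfA}
{\bf Proof of Theorem \ref{ThA}.}
\end{setup}

A polynomial self-map of $\C^N$ is a meromorphic self-map of $\PP^N$, and the
orbits of points of $\C^N$ are defined. So (2) implies (1).

Assume (1). We prove (2) by induction on $\dim X$. Finite orbits present no
difficulty. Suppose that the orbit is infinite and dense. If it were not
generic, Theorem \ref{ThB} (1) would give a nonzero $\varphi \in \C(X)$ which is
holomorphic and zero at infinitely many $x_n$. This contradicts Lemma
\ref{poly}. So the return set is finite unless $V = X$.

Suppose that the orbit is infinite and not dense. The closure $Z$ of
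$\{x_n \mid n \ge n_0\}$ is independent of $n_0$ for large $n_0$. The map $f$ is
holomorphic on a dense open subset of $Z$, with dense image in $Z$. So it
permutes the components of $Z$, and an iterate $f^r$ restricts to a meromorphic
self-map of each of them. For $n_0 \le i < n_0 + r$, the sequence $(x_{rn+i})$
is a defined orbit of $f^r$ in one component. This component is in class $\SC$
and has dimension less than $\dim X$. The induction hypothesis applies to these
$r$ orbits, and Theorem \ref{ThA} follows.

\medskip
The polynomial map in Lemma \ref{poly} has many more than $a(X)$ variables,
and their number depends on the orbit.

\begin{question}
Suppose that the dynamical Mordell--Lang conjecture holds for rational
self-maps of projective varieties of dimension at most $a$. Is every defined
and dense orbit generic on each variety $X$ in class $\SC$ with $a(X) \le a$?
\end{question}

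\begin{question}
Can Theorem $\ref{ThB}$ be proved without the abundance statements $(1)$ and
$(4)$ of Theorem $\ref{input}$?
\end{question}

\end{document}
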